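\documentclass[reqno,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rsym}{\R^{3\times3}_{\mathrm{sym}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand*\dd{\mathop{}\!\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
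\newcommand{\pt}{\partial_t}
\newcommand{\ol}{\overline}
\newcommand{\Ra}{\mathrm{R}}
\newcommand{\Nu}{\mathrm{N}}

\begin{document}

\title[Maxwell system with a conducting collar]{A short proof of exponential decay for the Maxwell system with a conducting collar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nutt and Schnaubelt proved that the anisotropic Maxwell system in a bounded domain is exponentially stable if the material is non-trapping, the conducting region contains a collar at the boundary, and static fields are excluded. We give a short proof of their theorem. It applies two multipliers directly to the damped first-order system: a compactly supported Morawetz multiplier and a cut-off of the magnetic field. Neither boundary integrals nor auxiliary evolution problems occur, and the fields need not belong to $H^1$. The argument covers Lipschitz domains and also yields observability from the collar.
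\end{abstract}

\maketitle

\section{Introduction}

An electromagnetic field loses energy wherever it drives a current through a conductor. If the conductor lines the wall of a cavity and the material does not trap waves, one expects this loss to occur at an exponential rate. For anisotropic materials this was proved by Nutt and Schnaubelt \cite{NuS}. The purpose of this note is a simpler proof of their theorem in its full generality.

Let $\Omega\subseteq\R^3$ be a bounded domain with outer unit normal $\nu$. The material is described by symmetric matrix functions, namely the \emph{permittivity} $\epsilon$, the \emph{permeability} $\mu$ and the \emph{conductivity} $\sigma\ge0$. For a perfectly conducting wall, the electric field $E$ and the magnetic field $H$ obey
\begin{align}
\epsilon\pt E&=\curl H-\sigma E,\qquad \mu\pt H=-\curl E &&\text{in }\Omega, \label{eq:maxwell}\\
\div(\mu H)&=0 &&\text{in }\Omega, \label{eq:div}\\
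E\times\nu&=0,\qquad \nu\cdot\mu H=0 &&\text{on }\partial\Omega \label{eq:bc}
\end{align}
for $t\ge0$, with initial value $(E_0,H_0)$. There are two obstacles to a multiplier proof of decay. The current $\sigma E$ creates charges $\div(\epsilon E)$, which are mere distributions since $\sigma$ is only bounded. Moreover, the dissipation does not involve $H$.

\smallskip

If $\sigma$ is uniformly positive on $\Omega$, exponential stability is well understood, see \cite{El19}, \cite{LPS}, \cite{Ph00}, and the abstract proofs in \cite{EKL} and \cite{Wa1}. For localized $\sigma$ and constant scalar $\epsilon$ and $\mu$, Phung \cite{Ph00} obtained it under the geometric control condition; Section~2 of \cite{Ph11} gives a summary. Observability from a collar for variable scalar coefficients is due to Nicaise and Pignotti \cite{NP}. Weaker forms of stability for more general damping regions are treated in \cite{NiS} and \cite{Wa2}.

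For matrix-valued coefficients and damping on a collar, the only proof of exponential decay known to us is that of Theorem~4.1 in \cite{NuS}. It splits the solution into a gradient, a solution of the undamped system, and a solution of an inhomogeneous system with specially chosen initial data. The undamped part is observed through a second-order equation. This takes two Morawetz multipliers with boundary terms, a localized multiplier, and a further one obtained from a curl-curl problem. Duhamel's formula and a separate space-time bound for $\pt H$ then lead back to the damped system.

\smallskip

Our Theorem~\ref{thm:decay} contains Theorem~4.1 of \cite{NuS}. We prove it by differentiating the single functional
\[
\int_\Omega q\cdot(\epsilon V\times\mu\pt H)\dd x+c_1\int_\Omega\theta\,\mu\pt H\cdot H\dd x
\]
along the damped solution. Here $V$ is the charge-free part of $\pt E$, the field $q$ is radial away from the collar and vanishes near $\partial\Omega$, and $\theta$ is a cut-off supported in the collar. Up to dissipation terms, the derivative of the first summand controls the energy of $\pt(E,H)$ except for its magnetic part on the collar. The second summand supplies exactly this part. Its error term contains the factor $\pt E$ on the collar, so that no lower-order term is left to be removed. As the boundary never enters the computation, Lipschitz regularity of the domains suffices. We also recover the observability inequality and the convergence to equilibria from \cite{NuS}, and we see that non-trapping is only needed on the closure of the non-conducting region.

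Several ingredients are known. Phung \cite{Ph00} used the energies of $(E,H)$ and $\pt(E,H)$ together and noticed that $\sigma E$ controls the gradient part of $\pt E$. Our Lemma~\ref{lem:static} is Lemma~4.3 of \cite{NuS}, which extends an estimate from \cite{Ph00}. We reprove it, keeping their idea of testing with a vector potential, and we also follow \cite{NuS} in passing from regular to general data. Identities like the one in Lemma~\ref{lem:rellich} are standard, see \cite{CMS} and \cite{El07} for matrix coefficients. Cutting off multipliers within the damping region is familiar from the wave equation \cite{Liu}, \cite{Zu}, and a global electric analogue of our second summand appears in \cite{EKL}. Our contribution is the combination displayed above, which closes the estimate on the damped system itself.

Section~\ref{sec:setting} fixes the setting, Section~\ref{sec:obs} contains the multiplier computation, and Section~\ref{sec:decay} deduces the decay. Beyond basic facts on semigroups and Sobolev spaces, we only quote the classical existence theorems for vector potentials and Friedrichs' lemma on mollifiers.

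\section{Setting and auxiliary results}\label{sec:setting}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$. Fields are real-valued, which is no restriction as the coefficients are real. The constants $C$ and those hidden in $\lesssim$ depend neither on the fields nor on time.

\subsection*{Assumptions}
The following hypothesis is in force throughout.
\begin{itemize}
\item[(H)] $\Omega\subseteq\R^3$ is a bounded Lipschitz domain with a system of cuts $\Sigma_1,\dots,\Sigma_L$, $L\ge0$, whose removal makes it simply connected (see \cite{ABDG}, \cite{ACL} or \cite{DL}). The maps $\epsilon,\mu\in C^1(\ol\Omega,\Rsym)$ are uniformly positive definite, and $\sigma\in L^\infty(\Omega,\Rsym)$. There are an open set $\upsilon\subseteq\Omega$ with Lipschitz boundary and a number $\sigma_0>0$ such that $\sigma=0$ on $\upsilon$ and $\sigma\ge\sigma_0$ on $\omega\coloneqq\Omega\setminus\ol\upsilon$.
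\end{itemize}
None of the sets $\partial\Omega$, $\omega$, $\upsilon$ has to be connected. Let $N_a\coloneqq\{x\in\Omega\mid\dist(x,\partial\Omega)<a\}$. For the decay we need the collar condition
\begin{equation}\label{eq:collar}
N_a\subseteq\omega\qquad\text{for some }a>0,
\end{equation}
and the non-trapping condition
\begin{equation}\label{eq:nt}
\alpha+(m\cdot\nabla)\alpha\ge\eta\alpha\quad\text{on }\Omega\qquad\text{for }\alpha\in\{\epsilon,\mu\},
\end{equation}
where $\eta>0$ and $m(x)=x-x_0$ for some $x_0\in\R^3$. The setting of \cite{NuS}, in which also $\supp\sigma=\ol\omega$, is the special case $\partial\Omega\in C^2$ and $\partial\upsilon\in C^1$.

\subsection*{Vector potentials}
Let $H(\curl)=\{v\in L^2(\Omega)^3\mid\curl v\in L^2(\Omega)^3\}$, and let $H_{t0}(\curl)$ be the closure of the test functions in this space. The curl operators on these two domains are adjoint to each other. In particular,
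\begin{equation}\label{eq:green}
\int_\Omega\curl e\cdot h\dd x=\int_\Omega e\cdot\curl h\dd x,\qquad e\in H_{t0}(\curl),\ h\in H(\curl).
\end{equation}

The space $H^\Gamma(\div0,\upsilon)$ consists of the divergence-free fields in $L^2(\upsilon)^3$ with zero flux through each component of $\partial\upsilon$. The space $H^\Sigma_{n0}(\div0)$ consists of the divergence-free fields in $L^2(\Omega)^3$ with zero normal trace on $\partial\Omega$ and zero flux through each cut. Both are closed in $L^2$, and the classical theorems on vector potentials state that
\begin{equation}\label{eq:pot}
H^\Gamma(\div0,\upsilon)=\curl H^1(\upsilon)^3,\qquad H^\Sigma_{n0}(\div0)=\curl H_{t0}(\curl).
\end{equation}
See Lemma~3.5 and Theorem~3.17 in \cite{ABDG}, and also Sections~3.4 and~6.1 in \cite{ACL} or Section~IX.1 in \cite{DL}. The first identity is applied on each of the finitely many components of $\upsilon$, whose closures are disjoint. By the open mapping theorem, the potentials can be chosen with norms bounded by a constant times the $L^2$-norm of the given field.

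\subsection*{The semigroup}
We equip $X_e=L^2(\Omega)^3\times L^2(\Omega)^3$ with the Hilbert norm given by $\|(e,h)\|_X^2=\int_\Omega(\epsilon e\cdot e+\mu h\cdot h)\dd x$ and set
\[
A(e,h)=\big(\epsilon^{-1}(\curl h-\sigma e),\,-\mu^{-1}\curl e\big),\qquad D(A)=H_{t0}(\curl)\times H(\curl).
\]
Then $A=A_0-B$, where $A_0$ is skew-adjoint and $B(e,h)=(\epsilon^{-1}\sigma e,0)$ is bounded, self-adjoint and non-negative. So $A$ generates a contraction semigroup $\e^{tA}$, and
\begin{equation}\label{eq:diss}
(Au|u)_X=-\|\sigma^{1/2}e\|^2,\qquad u=(e,h)\in D(A).
\end{equation}
As in \cite{NuS}, the state space is the closed subspace
\[
X=\big\{(e,h)\in X_e\bigm|\epsilon e|_\upsilon\in H^\Gamma(\div0,\upsilon),\ \mu h\in H^\Sigma_{n0}(\div0)\big\}.
\]
It contains the range $\Ra(A)$ by \eqref{eq:pot}, because $\sigma=0$ on $\upsilon$ and $H^1(\upsilon)^3$ is dense in $H(\curl,\upsilon)$. The formula
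\begin{equation}\label{eq:inv}
\e^{tA}u=u+A\int_0^t\e^{sA}u\dd s
\end{equation}
thus shows that $X$ is invariant. The restricted semigroup is generated by $A$ with domain $D(A)\cap X$, and its orbits are the solutions of \eqref{eq:maxwell}--\eqref{eq:bc}. The constraints in $X$ enter our proof only through the next estimate.

\begin{Lemma}\label{lem:static}
We have $\|u\|_X\lesssim\|Au\|_X$ for all $u\in D(A)\cap X$.
\end{Lemma}

\begin{proof}
Let $u=(e,h)$. From \eqref{eq:pot} and a Sobolev extension from $\upsilon$ to $\Omega$ we get $\Phi\in H^1(\Omega)^3$ and $\Psi\in H_{t0}(\curl)$ with
\[
\epsilon e=\curl\Phi\ \text{ on }\upsilon,\qquad \mu h=\curl\Psi\ \text{ on }\Omega,\qquad \|\Phi\|_{H^1}+\|\Psi\|\lesssim\|u\|_X.
\]
Formula \eqref{eq:green} gives
\begin{align*}
\|u\|_X^2&=\int_\Omega(\curl e\cdot\Phi+\curl h\cdot\Psi)\dd x+\int_\omega e\cdot(\epsilon e-\curl\Phi)\dd x\\
&\lesssim\big(\|Au\|_X+\|e\|_{L^2(\omega)}\big)\|u\|_X.
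\end{align*}
Since $\sigma_0\|e\|_{L^2(\omega)}^2\le\|Au\|_X\|u\|_X$ by \eqref{eq:diss}, Young's inequality yields the claim.
\end{proof}

\subsection*{Energies}
We call a solution \emph{regular} if $(E_0,H_0)\in D(A^2)\cap X$. It then belongs to $C^2(\R_{\ge0},X)\cap C^1(\R_{\ge0},D(A))$, and $\pt(E,H)$ is again a solution. For regular solutions we define
\[
\cE=\|(E,H)\|_X^2,\qquad \cD=\|\pt(E,H)\|_X^2,\qquad d=\|\sigma^{1/2}E\|^2+\|\sigma^{1/2}\pt E\|^2 .
\]
By \eqref{eq:diss}, both energies are non-increasing and $(\cE+\cD)'=-2d$. Together with Lemma~\ref{lem:static}, this shows
\begin{equation}\label{eq:energy}
\cE(t)\lesssim\cD(t)\le\cD(0),\qquad \int_0^\infty d(t)\dd t\lesssim\cD(0).
\end{equation}

\subsection*{Helmholtz projection}
Let $Q$ be the projection of $L^2(\Omega)^3$ onto $\nabla H_0^1(\Omega)$ which is orthogonal for the scalar product $\int_\Omega\epsilon v\cdot w\dd x$. Then $\curl Qv=0$ for all $v$, and $Qv=0$ if and only if $\div(\epsilon v)=0$. In particular, $Q$ annihilates $\epsilon^{-1}\curl h$ for $h\in H(\curl)$. Given a regular solution, we put
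\[
V=(I-Q)\pt E,\qquad W=\pt H,\qquad J=\epsilon(I-Q)\epsilon^{-1}\sigma\pt E.
\]
The fields $V$ and $W$ lie in $C^1(\R_{\ge0},L^2(\Omega)^3)\cap C(\R_{\ge0},H(\curl))$. We apply $I-Q$ to $\pt^2E=\epsilon^{-1}(\curl W-\sigma\pt E)$ and use $\mu W=-\curl E$, obtaining
\begin{equation}\label{eq:VW}
\epsilon\pt V=\curl W-J,\qquad \mu\pt W=-\curl V,\qquad \div(\epsilon V)=\div(\mu W)=0.
\end{equation}
The first equation in \eqref{eq:maxwell} also gives $\pt E-V=Q\pt E=-Q\epsilon^{-1}\sigma E$. Hence,
\begin{equation}\label{eq:small}
\|\pt E-V\|+\|J\|\lesssim d^{1/2}.
\end{equation}

\section{An observability estimate for the damped system}\label{sec:obs}

The next inequality is the main step. It holds with or without damping, and its constant does not depend on $T$.

\begin{Proposition}\label{prop:main}
Let \textup{(H)} and \eqref{eq:nt} hold, and let $a>0$. Then all regular solutions satisfy
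\[
\int_0^T\cD(t)\dd t\lesssim\cD(0)+\int_0^T\!\!\int_{N_a}|\pt E|^2\dd x\dd t,\qquad T\ge0.
\]
\end{Proposition}

We need one identity from vector analysis. For $q\in C_c^\infty(\Omega)^3$ and $\alpha\in\{\epsilon,\mu\}$, consider
\[
R_\alpha(v)=\tfrac12\big((\div q)\alpha+(q\cdot\nabla)\alpha\big)v\cdot v-v\cdot\big((\alpha v\cdot\nabla)q\big).
\]
This is a quadratic form in $v\in\R^3$ whose coefficients are bounded functions on $\Omega$.

\begin{Lemma}\label{lem:rellich}
If $v\in H(\curl)$ and $\div(\alpha v)=0$, then
\[
\int_\Omega q\cdot(\curl v\times\alpha v)\dd x=\int_\Omega R_\alpha(v)\dd x.
\]
\end{Lemma}

\begin{proof}
For any smooth field $w$ we have
\[
q\cdot(\curl w\times\alpha w)=\sum_{j,k}(\alpha w)_j\,q_k\,(\partial_jw_k-\partial_kw_j).
\]
Since $\alpha$ is symmetric, the product rule turns this into
\begin{equation}\label{eq:pointwise}
\begin{split}
q\cdot(\curl w\times\alpha w)&=R_\alpha(w)-(q\cdot w)\div(\alpha w)\\
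&\quad+\div\big((q\cdot w)\,\alpha w-\tfrac12(\alpha w\cdot w)\,q\big).
\end{split}
\end{equation}
The last term has integral zero because $q$ has compact support. We insert for $w$ the standard mollifications $v_n$ of $v$. Friedrichs' lemma says that $Pv_n\to Pv$ in $L^2_{\mathrm{loc}}$ whenever $P$ is a first-order differential operator with Lipschitz leading and bounded zero-order coefficients and $v,Pv\in L^2_{\mathrm{loc}}$, see \cite{Fr} or Lemma~17.1.5 in \cite{Ho}. So $v_n\to v$, $\curl v_n\to\curl v$ and $\div(\alpha v_n)\to0$ in $L^2(\supp q)$. It remains to integrate \eqref{eq:pointwise} and to let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Set $r=\big(d+\|\pt E\|_{L^2(N_a)}^2\big)^{1/2}$. By \eqref{eq:energy} and \eqref{eq:maxwell},
\begin{equation}\label{eq:bounds}
r+\|V\|+\|W\|+\|H\|+\|\curl H\|\lesssim\cD^{1/2}.
\end{equation}
Choose $q\in C_c^\infty(\Omega)^3$ with $q=m$ near the compact set $\Omega\setminus N_{a/2}$. Choose also $\theta\in C^\infty(\R^3,[0,1])$ with $\theta=1$ on $N_{a/2}$ and support in $\{x\mid\dist(x,\partial\Omega)<a\}$. On $\Omega\setminus N_{a/2}$ we have $\div q=3$ and $(\alpha v\cdot\nabla)q=\alpha v$, so that
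\[
R_\alpha(v)=\tfrac12\big(\alpha+(m\cdot\nabla)\alpha\big)v\cdot v\ge\tfrac\eta2\,\alpha v\cdot v
\]
there by \eqref{eq:nt}. On $N_{a/2}$ we only use $|R_\alpha(v)|\lesssim|v|^2$. Hence there is $c_1>0$ with
\begin{equation}\label{eq:R}
R_\alpha(v)\ge\big(\tfrac\eta2-c_1\theta\big)\,\alpha v\cdot v\quad\text{on }\Omega,\qquad v\in\R^3,\ \alpha\in\{\epsilon,\mu\}.
\end{equation}

1) Let $\cM=\int_\Omega q\cdot(\epsilon V\times\mu W)\dd x$. System \eqref{eq:VW} and Lemma~\ref{lem:rellich} yield
\begin{align*}
\cM'&=\int_\Omega q\cdot\big(\curl V\times\epsilon V+\curl W\times\mu W-J\times\mu W\big)\dd x\\
&=\int_\Omega\big(R_\epsilon(V)+R_\mu(W)-q\cdot(J\times\mu W)\big)\dd x.
\end{align*}
If we drop the term with $J$ and replace $R_\epsilon(V)$ by $R_\epsilon(\pt E)$, the integral changes by at most $Cr\cD^{1/2}$, due to \eqref{eq:small} and \eqref{eq:bounds}. Moreover, $\int_\Omega\theta\,\epsilon\pt E\cdot\pt E\dd x\lesssim r^2\lesssim r\cD^{1/2}$. Thus \eqref{eq:R} implies
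\begin{equation}\label{eq:M}
\cM'\ge\frac\eta2\,\cD-c_1\int_\Omega\theta\,\mu W\cdot W\dd x-Cr\cD^{1/2}.
\end{equation}

2) Let $\cK=\int_\Omega\theta\,\mu W\cdot H\dd x$. Since $\mu\pt W=-\curl\pt E$ and $\pt E\in H_{t0}(\curl)$, formula \eqref{eq:green} gives
\[
\cK'=\int_\Omega\theta\,\mu W\cdot W\dd x-\int_\Omega\pt E\cdot\curl(\theta H)\dd x.
\]
The field $\curl(\theta H)=\theta\curl H+\nabla\theta\times H$ vanishes outside $N_a$, and its norm is at most $C\cD^{1/2}$ by \eqref{eq:bounds}. Therefore
\begin{equation}\label{eq:K}
\cK'\ge\int_\Omega\theta\,\mu W\cdot W\dd x-Cr\cD^{1/2}.
\end{equation}

3) For $\cG=\cM+c_1\cK$ the integrals in \eqref{eq:M} and \eqref{eq:K} cancel, and we obtain
\[
\cG'\ge\frac\eta2\,\cD-Cr\cD^{1/2}\ge\frac\eta4\,\cD-\frac{C^2}{\eta}\,r^2.
\]
We integrate over $[0,T]$. The assertion follows since $|\cG(t)|\lesssim\cD(0)$ and $\int_0^Td\dd t\lesssim\cD(0)$ by \eqref{eq:bounds} and \eqref{eq:energy}.
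\end{proof}

For $\sigma=0$ the proposition gives the observability inequality in Theorem~3.7 of \cite{NuS}. We record it although it is not needed for the decay.

\begin{Corollary}\label{cor:obs}
Let \textup{(H)} hold with $\upsilon=\Omega$, so that $\sigma=0$. Assume \eqref{eq:nt} and let $a>0$. Then there is a time $T_O>0$ such that
\[
\|(E_0,H_0)\|_X^2\lesssim\int_0^{T_O}\!\!\int_{N_a}|E|^2\dd x\dd t\qquad\text{for all }(E_0,H_0)\in X.
\]
\end{Corollary}

\begin{proof}
Now $\cD$ is constant. For large $T=T_O$, Proposition~\ref{prop:main} thus shows the claim for time derivatives of regular solutions, that is, for data in $A(D(A^2)\cap X)$. As \eqref{eq:inv} holds for all $t\in\R$, the operator $A$ generates a unitary group on $X$. It is therefore skew-adjoint in $X$, and hence invertible in $X$ by Lemma~\ref{lem:static}. So $A(D(A^2)\cap X)=D(A)\cap X$, which is dense in $X$.
\end{proof}

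\section{Exponential stability}\label{sec:decay}

We can now prove the theorem of Nutt and Schnaubelt.

\begin{Theorem}\label{thm:decay}
Assume \textup{(H)}, \eqref{eq:collar} and \eqref{eq:nt}. Then there are $M\ge1$ and $\gamma>0$ such that for every $(E_0,H_0)\in X$ the solution of \eqref{eq:maxwell}--\eqref{eq:bc} satisfies
\[
\|(E(t),H(t))\|\le M\e^{-\gamma t}\|(E_0,H_0)\|,\qquad t\ge0.
\]
\end{Theorem}

\begin{proof}
For regular solutions, \eqref{eq:collar} yields $\sigma_0\|\pt E\|_{L^2(N_a)}^2\le d$. As $\cD$ is non-increasing, Proposition~\ref{prop:main} and \eqref{eq:energy} lead to
\[
t\,\cD(t)\le\int_0^t\cD(s)\dd s\lesssim\cD(0),\qquad t>0.
\]
Given $u\in D(A)\cap X$, we apply this to the regular solution with initial value $z=(I-A)^{-1}u$. Here $\cD(0)^{1/2}=\|z-u\|_X\le2\|u\|_X$. Using \eqref{eq:energy} once more, we infer
\[
\|\e^{tA}u\|_X=\|(I-A)\e^{tA}z\|_X\le\cE(t)^{1/2}+\cD(t)^{1/2}\lesssim t^{-1/2}\|u\|_X.
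\]
By density this holds for all $u\in X$. So $\e^{t_0A}$ has norm at most $\frac12$ on $X$ for some $t_0>0$. The semigroup law and contractivity then give $\|\e^{tA}u\|_X\le2^{1-t/t_0}\|u\|_X$. This is the assertion, since $\|\cdot\|_X$ is equivalent to the $L^2$-norm.
\end{proof}

Without constraints on the data, the solutions converge to equilibria, as in Corollary~4.8 of \cite{NuS}.

\begin{Corollary}\label{cor:equilibria}
Under the assumptions of Theorem~\ref{thm:decay}, let $\Pi$ be the orthogonal projection of $X_e$ onto the kernel $\Nu(A)$. Then
\[
\|\e^{tA}u-\Pi u\|_X\lesssim\e^{-\gamma t}\|u\|_X,\qquad u\in X_e,\ t\ge0.
\]
\end{Corollary}

\begin{proof}
If $A^*w=-A_0w-Bw=0$, then $(Bw|w)_X=0$. It follows that $Bw=0$, then $A_0w=0$, and so $Aw=0$. Hence $\Nu(A)^\perp\subseteq\Nu(A^*)^\perp=\ol{\Ra(A)}\subseteq X$, cf.\ \cite{NiS} and \cite{Wa2}. Theorem~\ref{thm:decay} thus applies to $\e^{tA}u-\Pi u=\e^{tA}(I-\Pi)u$.
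\end{proof}

\begin{Remark}
In Theorem~\ref{thm:decay} it suffices that the inequalities \eqref{eq:nt} hold on the closure of each component $\upsilon_j$ of $\upsilon$, with a center $x_j$ that may depend on $j$, as for the piecewise multipliers in \cite{Liu}. Indeed, after decreasing $\eta$ they persist on open neighborhoods $O_j$ of $\ol{\upsilon_j}$ whose closures are disjoint and contained in $\Omega$. Take $q\in C_c^\infty(\Omega)^3$ with $q(x)=x-x_j$ on $O_j$, and take $\theta$ equal to $0$ near $\ol\upsilon$ and to $1$ outside $\bigcup_jO_j$. Then \eqref{eq:R} remains true, and the proofs of Proposition~\ref{prop:main} and Theorem~\ref{thm:decay} go through with $\omega$ in place of $N_a$.
\end{Remark}

\end{document}
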